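\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\until}[1]{\mathrel{U_{#1}}}
\renewcommand{\phi}{\varphi}

\title{CSL Model Checking Using Latest Switching Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Jansen, Nielson and Hermanns showed that the probability of a multiple
until formula of continuous stochastic logic (CSL) can be approximated in
polynomial time. They transform a continuous-time Markov chain into a
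stratified one, prove that this preserves the probability, and then apply a
recursion with four cases. We give a shorter proof of these results.

It rests on one observation: each phase of the formula may as well last as long
as possible. This yields the measure-preservation theorem in a few lines. It
also yields a single matrix product for the probability, valid for every chain
and every type of time interval. The complexity bound and decidability are read
off from this product, with no use of stratification or recursion.

The four recursive equations follow as a corollary. We also show that iterating
them, as the original algorithm does, can give a wrong value. The product
formula avoids this step.
\end{abstract}

\section{Introduction}

Continuous stochastic logic (CSL) describes timed probabilistic properties of
continuous-time Markov chains (CTMCs). It is due to Aziz, Sanwal, Singhal and
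Brayton~\cite{ASSB}, who studied the decidability of its model checking problem.
The core of that problem is to find the probability of a \emph{multiple until}
formula
\[
  \phi = f_1 \until{I_1} f_2 \until{I_2} \ldots \until{I_{k-1}} f_k .
\]
A path satisfies $\phi$ if it runs through phases in which $f_1,\ldots,f_{k-1}$
hold and then meets $f_k$, where phase $i$ ends at a time in $I_i$. The
difficulty is that these switching times are existentially quantified: a state
may satisfy several $f_i$, so a path does not determine its phases.

For $k=2$, Baier, Haverkort, Hermanns and Katoen~\cite{BHHK} reduced the problem
to transient analysis. Zhang, Jansen, Nielson and Hermanns~\cite{ZJNH} treated
general $k$ in two steps. Their measure-preservation theorem states that the
product of the CTMC with a finite automaton is \emph{stratified} and has the same
probability of satisfying $\phi$. Their second theorem expresses this
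probability, on stratified CTMCs, through that of a time-shifted suffix of
$\phi$. It distinguishes four arrangements of the intervals. Closed intervals
need an additional lemma, and the remaining types are only sketched.

We remove the existential quantifier at the outset. Let each phase continue
until its proposition fails or its deadline arrives. A short induction shows
that no valid choice of switching times is ever later than this one
(Lemma~\ref{lem:latest}). We use that fact twice. Without deadlines, it shows
that a path and its image in the product admit exactly the same switching times,
which is measure preservation. With deadlines, it turns $\phi$ into at most $k$
tests on a Markov process, so that the probability is one product of matrices.
There is no case distinction on how the intervals overlap, and all interval
types follow by a limit.

The product CTMC is the one of~\cite{ZJNH}, but we use none of the results of
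that paper. Our contribution is the argument through latest switching times and
the formula it gives.

\paragraph{Overview of the article.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:latest} proves the
lemma. Measure preservation is proved in Section~\ref{sec:product}, and the
product formula in Section~\ref{sec:prob}. Section~\ref{sec:alg} deduces
decidability and the complexity bound. Sections~\ref{sec:related}
and~\ref{sec:concl} contain related work and concluding remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Markov Chains}

A \emph{CTMC} $\C=(S,\R,L)$ has a finite state set $S$, rates $\R(s,s')\ge0$, and
a set $L(s)$ of atomic propositions at each state. It stays in $s$ for an
exponential time of rate $E(s)=\sum_{s'}\R(s,s')$, and then moves to $s'$ with
probability $\R(s,s')/E(s)$. If $E(s)=0$, then $s$ is \emph{absorbing}. A
\emph{path} is a right-continuous function $\sigma\colon[0,\infty)\to S$ with
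finitely many jumps in each bounded interval. We write $\Prb^\C_\alpha$ for the
law of the path under the initial distribution $\alpha$, and $\Prb^\C_s$ if it
starts in $s$. The CTMC $\C[\Phi]$ is $\C$ with all $\Phi$-states made absorbing.

We use the Markov property and the following standard facts~\cite{Norris}. With
the generator $\Q=\R-\mathrm{Diag}(E)$, the distribution at time $t$ is
$\pi^\C(\alpha,t)=\alpha e^{t\Q}$. The limit
$e^{\infty\Q}:=\lim_{t\to\infty}e^{t\Q}$ exists. A fixed time is almost surely
not a jump time.

\subsection{Continuous Stochastic Logic (CSL)}

State formulas are built from atomic propositions by $\neg$, $\wedge$ and
$\mathcal{P}_{\trianglelefteq p}(\phi)$, where $p$ is rational and
$\mathord{\trianglelefteq}\in\{<,\le,\ge,>\}$. The last formula holds in $s$ if
$\Prb_s(\phi)\trianglelefteq p$. Here
$\phi=f_1\until{I_1}\ldots\until{I_{k-1}}f_k$ with $k\ge2$, and the $f_i$ are
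state formulas. Evaluating from the inside out and giving each $f_i$ a fresh
name, we may take them to be distinct atomic propositions. The
$I_i\subseteq[0,\infty)$ are arbitrary nonempty intervals, with endpoints
$a_i\le b_i\le\infty$.

A \emph{witness} for a path $\sigma$ is a sequence
$0=t_0\le t_1\le\dots\le t_{k-1}$ such that
\[
  t_i\in I_i \text{ and } f_i \text{ holds throughout } [t_{i-1},t_i)
  \quad (1\le i<k),
  \qquad\text{and}\qquad \sigma(t_{k-1})\models f_k .
\]
We write $\sigma\models\phi$ if a witness exists. A formula with bounded closed
intervals is \emph{normalized} if the $a_i$ and the $b_i$ are both nondecreasing.
Replacing $a_i$ by $\max_{j\le i}a_j$ and $b_i$ by $\min_{j\ge i}b_j$ achieves
this and keeps the same witnesses. If an interval becomes empty, the probability
is $0$.

For $1\le j\le k$ and $s\in S$, put
\[
  \nu(j,s)=\min\{\,i : j\le i\le k,\text{ and } i=k \text{ or } s\models f_i\,\}.
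\]
Call $\nu(1,s)$ the \emph{level} of $s$. A CTMC is \emph{stratified} with respect
to $\phi$ if no transition lowers the level and all states of level $k$ are
absorbing. This is the notion of~\cite{ZJNH}, whose good and bad states are
together the states of level $k$.

\section{Latest Switching Times}\label{sec:latest}

\begin{defi}
Fix a path $\sigma$ and \emph{deadlines} $0\le d_1\le\dots\le d_{k-1}\le\infty$.
The \emph{latest switching times} are $\tau_0=0$ and
\[
  \tau_i=\min\bigl(d_i,\ \inf\{t\ge\tau_{i-1} : \sigma(t)\not\models f_i\}\bigr)
  \qquad(1\le i<k),
\]
where $\inf\emptyset=\infty$. The \emph{phase} $q(t)$ is $i$ for
$t\in[\tau_{i-1},\tau_i)$, and is $k$ for $t\ge\tau_{k-1}$.
\end{defi}

The $\tau_i$ are nondecreasing, and $f_i$ holds throughout $[\tau_{i-1},\tau_i)$.

\begin{lem}\label{lem:latest}\leavevmode
\begin{enumerate}
\item[(1)] If a witness has $t_i\le d_i$ for all $i$, then $t_i\le\tau_i$ for
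all $i$.
\item[(2)] Let $\phi$ be normalized, with $I_i=[a_i,b_i]$, and take $d_i=b_i$.
Then $\sigma\models\phi$ if and only if $\tau_i\ge a_i$ for all $i$ and
$\sigma(t)\models f_k$ for some $t\in[a_{k-1},\tau_{k-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $t_{i-1}\le\tau_{i-1}$, then $f_i$ holds on
$[\tau_{i-1},t_i)\subseteq[t_{i-1},t_i)$. So both terms in the definition of
$\tau_i$ are at least $t_i$.

(2) Necessity follows from (1), with $t=t_{k-1}$. Conversely, put
$t_i=\min(\tau_i,t)$. Then $t_i\in[a_i,b_i]$,
$[t_{i-1},t_i)\subseteq[\tau_{i-1},\tau_i)$ and $t_{k-1}=t$, so this is a witness.
\end{proof}

By right-continuity, phase $i<k$ ends at the first instant from $\tau_{i-1}$ on
at which $f_i$ is false or $d_i$ is reached. The phase is therefore the value of
a counter that starts at $\nu(1,\sigma(0))$ and obeys two rules.
\begin{itemize}
\item[(J)] When the path jumps to $s$, the value $j$ becomes $\nu(j,s)$.
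\item[(D)] At a finite deadline $d_i$, the value $i$ becomes
$\nu(i+1,\sigma(d_i))$, and other values are unchanged.
\end{itemize}
At a common instant, (J) is applied first, and then (D) in order of increasing $i$.

\section{Product CTMC}\label{sec:product}

Adding rule (J) to the chain gives the product.

\begin{defi}
The states of $\C_\phi$ are the pairs $(s,i)\in S\times\{1,\ldots,k\}$ with $i=k$
or $s\models f_i$. The label of $(s,i)$ is $L(s)\cap\{f_i,\ldots,f_k\}$. For
$i<k$ and $s'\in S$, the state $(s,i)$ moves to $(s',\nu(i,s'))$ at rate
$\R(s,s')$. There are no other transitions. We put $s_B=(s,\nu(1,s))$.
\end{defi}

This is the product $\C\times\mathcal{B}_\phi$ of~\cite{ZJNH} in other notation.
The automaton $\mathcal{B}_\phi$ has states $q_1,\ldots,q_k,\bot$ and starts in
$q_1$. On reading the label of $s$ in $q_i$, with $i<k$, it moves to $q_j$ for
the least $j\ge i$ with $s\models f_j$, or to $\bot$ if there is none. Rename
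$(s,i)$ to $(s,q_i)$, except that $(s,k)$ becomes the unlabeled state $(s,\bot)$
if $s\not\models f_k$. This identifies $\C_\phi$ with a part of
$\C\times\mathcal{B}_\phi$ that contains every initial state $s_B$ and is closed
under transitions. Thus the next theorem is \cite[Thm.~4.5]{ZJNH}, here for
arbitrary intervals.

\begin{thm}[Measure preservation]\label{thm:main}
Let $\C$ be a CTMC, $s$ a state, and $\phi$ a multiple until formula. Let
$\C_\phi|_{s_B}$ be the part of $\C_\phi$ reachable from $s_B$. Then
\begin{enumerate}
\item[(1)] $\C_\phi$ and $\C_\phi|_{s_B}$ are stratified with respect to $\phi$;
\item[(2)] $\Prb^\C_s(\phi)=\Prb^{\C_\phi|_{s_B}}_{s_B}(\phi)
=\Prb^{\C_\phi}_{s_B}(\phi)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The level of a state is its second component. This never decreases, and the
states where it equals $k$ are absorbing.

(2) Unreachable states do not matter. Take all deadlines infinite. A state
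$(u,i)$ with $i<k$ has the same transitions and rates as $u$, with the counter
updated by (J). Hence, if $\sigma$ is a random path of $\C$ from $s$, then
\[
  \sigma_B(t)=\bigl(\sigma(\min(t,\tau_{k-1})),\,q(t)\bigr)
\]
is a random path of $\C_\phi$ from $s_B$. We show that $\sigma$ and $\sigma_B$
have the same witnesses.

A witness for $\sigma$ has $t_i\le\tau_i$ by Lemma~\ref{lem:latest}(1). So
$\sigma_B$ follows $\sigma$ up to and including time $t_{k-1}$, and $q(t)\le i$
on $[t_{i-1},t_i)$. The product therefore keeps the label $f_i$ on this interval,
and it always keeps $f_k$.

A witness for $\sigma_B$ has $t_{k-1}\le\tau_{k-1}$, since from $\tau_{k-1}$ on,
$\sigma_B$ satisfies none of $f_1,\ldots,f_{k-1}$. Up to and including that time,
every label of $\sigma_B$ is a label of $\sigma$.
\end{proof}

\section{A Product Formula for $\Prb_\alpha(\phi)$}\label{sec:prob}

We now add rule (D). Matrices and vectors are indexed by the states of $\C_\phi$.
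Let $\Q$ and $\Q^*$ be the generators of $\C_\phi$ and $\C_\phi[f_k]$. The row
vector $\alpha_B$ puts mass $\alpha(s)$ on $s_B$, and the column vector $g$ is the
indicator of the $f_k$-states. For $1\le i<k$ we use two $0/1$ matrices:
\begin{itemize}
\item the \emph{test} $A_i$ is diagonal and keeps exactly the states $(s,j)$ with
$j\le i$;
\item the \emph{push} $B_i$ sends $(s,i)$ to $(s,\nu(i+1,s))$ and fixes all other
states.
\end{itemize}

\subsection{Closed Intervals}

Let $\phi$ be normalized, with bounded intervals $I_i=[a_i,b_i]$. Sort by time
all pairs $(a_i,A_i)$ with $a_i>0$ and all pairs $(b_i,B_i)$. At equal times, put
the tests first and then the pushes in order of increasing $i$. The resulting list
$(c_1,M_1),\ldots,(c_n,M_n)$, with $n\le2k-2$, is the \emph{schedule}. Put $c_0=0$
and $\Delta_m=c_m-c_{m-1}$. Let $\Q_m=\Q$ if $c_m\le a_{k-1}$, and $\Q_m=\Q^*$
otherwise.

\begin{thm}\label{thm:formula}
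For every CTMC $\C$ and every initial distribution $\alpha$,
\begin{equation}\label{eq:formula}
  \Prb^\C_\alpha(\phi)=\alpha_B\; e^{\Delta_1\Q_1}M_1\; e^{\Delta_2\Q_2}M_2
  \cdots e^{\Delta_n\Q_n}M_n\; g .
\end{equation}
\end{thm}

\begin{proof}
Take $d_i=b_i$. Let $\rho$ be the minimum of $\tau_{k-1}$ and the first time
$t\ge a_{k-1}$ with $\sigma(t)\models f_k$. For $a_i>0$, the inequality
$\tau_i\ge a_i$ says that the left limit $q(a_i-)$ is at most $i$. So by
Lemma~\ref{lem:latest}(2), $\sigma\models\phi$ if and only if
\begin{equation}\label{eq:tests}
  q(a_i-)\le i \text{ whenever } a_i>0,
  \qquad\text{and}\qquad \sigma(\rho)\models f_k .
\end{equation}

Run $\C_\phi$ from $\alpha_B$, driven by $\sigma$ as in the proof of
Theorem~\ref{thm:main}, with two changes: apply $B_i$ at time $b_i$, and make the
$f_k$-states absorbing from time $a_{k-1}$ on. By (J) and (D), this process equals
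$(\sigma(t),q(t))$ until time $\rho$. Afterwards its first component remains
$\sigma(\rho)$. Its second component equals $q(t)$ for all $t<a_{k-1}$, because
$\rho<a_{k-1}$ forces $\rho=\tau_{k-1}$, after which both are $k$.

Since $\rho\le b_{k-1}=c_n$, condition~\eqref{eq:tests} says that the process
passes each scheduled test $A_i$ just before time $a_i$, and is in an $f_k$-state
at time $c_n$. Between $c_{m-1}$ and $c_m$ the process is a CTMC with generator
$\Q_m$, and $\sigma$ almost surely does not jump at $c_m$. By the Markov property,
the probability of this event is the right side of~\eqref{eq:formula}.
\end{proof}

\subsection{Other Intervals}

Now let the intervals be arbitrary. For small $h>0$, form $\phi^h$ by moving each
open finite endpoint inward by $h$, replacing $\infty$ by $1/h$, closing the
intervals, and normalizing. Every comparison among these endpoints and $0$ has
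the same outcome for all small $h$, so it can be made symbolically. Hence either
$\phi^h$ has an empty interval for all small $h$, or its matrices $M_m$ and $\Q_m$
are independent of $h$ for all small $h$. In the second case each duration has a
limit $\Delta_m\in[0,\infty]$ as $h\to0$, and at most one limit is infinite.

\begin{thm}\label{thm:all}
In the first case $\Prb^\C_\alpha(\phi)=0$. In the second case
\eqref{eq:formula} holds with these matrices and limiting durations.
\end{thm}

\begin{proof}
A sequence is a witness for $\phi$ exactly if it is one for $\phi^h$ for all small
$h$. So the events $\{\sigma\models\phi^h\}$ increase to $\{\sigma\models\phi\}$ as
$h$ decreases to $0$. Let $h\to0$ in Theorem~\ref{thm:formula}.
\end{proof}

In particular, if all intervals have the form $[a_i,b_i)$, then at equal times
the pushes come before the tests.

\subsection{The Recursion for Stratified CTMCs}

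This subsection is not needed for the algorithm. It shows that the recursion
of~\cite[Thm.~5.1]{ZJNH} is formula~\eqref{eq:formula}, cut at the first positive
endpoint.

Let $I_i=[a_i,b_i)$, with the $a_i$ and the $b_i$ nondecreasing, and let
$c\le\infty$ be the least positive endpoint. Let $j$ be the least index with
$a_j>0$, and $j'$ the least index with $b_{j'}>c$. Either is $k$ if there is no
such index. Let $\psi$ be the suffix of $\phi$ that begins with $f_{j'}$, with
intervals $[\max(a_i-c,0),\,b_i-c)$; for $j'=k$ it just says that $f_k$ holds at
time $0$. Write $f_{x\ldots y}$ for $f_x\vee\dots\vee f_y$, and $\I_\Phi$ for the
diagonal indicator matrix of $\Phi$ on $S$.

\begin{cor}\label{cor:rec}
Let $\C$ be stratified with respect to $\phi$. Put $\D=\C[\neg f_{1\ldots j}]$ if
$j<k$, and $\D=\C[f_k]$ if $j=k$. Then
\[
  \Prb^\C_\alpha(\phi)=\pi^\D(\alpha,c)\cdot\I_{f_{j'\ldots j}}\cdot
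  \bigl(\Prb^\C_s(\psi)\bigr)_{s\in S}.
\]
\end{cor}

\begin{proof}
As $\C$ is stratified, each transition $s\to s'$ lifts to $s_B\to s'_B$. The first
exponential in~\eqref{eq:formula} therefore puts mass $\pi^\C(\alpha,c)(s)$ on
$s_B$ if $j<k$, and mass $\pi^{\C[f_k]}(\alpha,c)(s)$ if $j=k$. The pushes
$B_1\cdots B_{j'-1}$ move this mass to $(s,\nu(j',s))$, which is the initial state
for $\psi$. The factors after time $c$, restricted to phases at least $j'$, are
those of~\eqref{eq:formula} for $\psi$.

If $j<k$ and $a_j=c$, the tests at time $c$ multiply to $A_j$, which keeps exactly
the states $s\models f_{j'\ldots j}$. Otherwise there is no test at time $c$. In
that case $\psi$ requires $f_{j'\ldots j}$ at time $0$, so inserting
$\I_{f_{j'\ldots j}}$ changes nothing. Finally, for $j<k$ a stratified chain never
returns to the $f_{1\ldots j}$-states once it has left them. Hence $\pi^\C$ and
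$\pi^\D$ agree on these states.
\end{proof}

The four clauses of~\cite[Thm.~5.1]{ZJNH} are the cases $j=1$; $1<j<k$ with
$a_j<b_1$; $1<j<k$ with $b_1\le a_j$; and $j=k$. The last two clauses evaluate
$\psi$ in $\C[\neg f_{j'\ldots k-1}]$. This gives the same value, because a witness
for $\psi$ ends no later than the first visit to a $\neg f_{j'\ldots k-1}$-state.

To iterate the equations, \cite{ZJNH} asserts that $\C[\neg f_{j'\ldots k-1}]$ is
stratified with respect to $\psi$. This can fail.

\begin{exa}\label{exa:iterate}
Let $\phi=f_1\until{[0,1)}f_2\until{[1,2)}f_3\until{[1,2)}f_4$. Consider the chain
$s_0\to s_1\to s_2\to s_3$ with all rates $1$ and labels $\{f_1,f_2\}$,
$\{f_1,f_3\}$, $\{f_1,f_2\}$, $\{f_4\}$. It is stratified with respect to $\phi$.
Here $c=1$, $j=j'=2$, $\psi=f_2\until{[0,1)}f_3\until{[0,1)}f_4$, and
$\C[\neg f_{2\ldots3}]=\C$.

With $f_1$ disregarded, the path from $s_0$ reads $f_2,f_3,f_2,f_4$. So $\C$ is not
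stratified with respect to $\psi$, and $\Prb_{s_0}(\psi)=0$. Applying the recursion
again would instead return the probability $1-\frac52e^{-1}$ of reaching $s_3$ by
time $1$. The value for $\Prb_{s_0}(\phi)$ would then be too large by
$e^{-1}(1-\frac52e^{-1})\approx0.03$. In~\eqref{eq:formula}, the push $B_1$ moves
the mass into the higher phases of $\C_\phi$, where the order of $f_2$ and $f_3$ is
enforced.
\end{exa}

\section{Model Checking Algorithm}\label{sec:alg}

The algorithm builds $\C_\phi$ and evaluates~\eqref{eq:formula} from right to left.
Leaving out $\alpha_B$ gives the probabilities for all initial states at once.

An infinite duration is followed only by pushes and zero durations, and $B_ig=g$.
So it contributes the vector $x=e^{\infty\Q^*}g$ of probabilities of eventually
reaching an $f_k$-state. As usual, $x$ is the unique solution of a linear system:
$x=1$ on the $f_k$-states, $x=0$ on the states that cannot reach them, and
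$\Q^*x=0$ in all remaining rows.

\subsection{Decidability}

We use the Lindemann--Weierstrass theorem~\cite[Thm.~1.4]{Baker}: for distinct
algebraic numbers $\delta_1,\ldots,\delta_r$, the numbers
$e^{\delta_1},\ldots,e^{\delta_r}$ are linearly independent over the algebraic
numbers. Its use here follows~\cite{ASSB}.

\begin{thm}
CSL model checking is decidable for rational rates and rational or infinite
interval endpoints.
\end{thm}

\begin{proof}
The vector $x$ is rational. By the Jordan normal form, each entry of
$e^{\Delta_m\Q_m}$ with finite $\Delta_m$ is a finite sum
$\sum_l\eta_le^{\delta_l}$ with computable algebraic $\eta_l$ and $\delta_l$.
By~\eqref{eq:formula}, so is $\Prb_s(\phi)-p$. After equal exponents are collected,
this sum is zero exactly if all its coefficients are. If it is not zero,
sufficiently close approximation reveals its sign. This decides
$\mathcal{P}_{\trianglelefteq p}(\phi)$, and nested formulas are handled from the
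inside out.
\end{proof}

\subsection{Efficient Approximation}

Let $|\R|$ be the number of transitions, and put $N=k(|S|+|\R|)$. Let $\lambda>0$
be an upper bound on all $E(s)-\R(s,s)$. Let $b$ be the sum of the finite
$\Delta_m$, that is, the largest finite endpoint after normalization. Arithmetic
operations and scalar exponentials have unit cost.

\begin{thm}[Complexity]
For $0<\varepsilon<1$, all values $\Prb_s(\phi)$ can be approximated within
$\varepsilon$ in space $O(N)$ and time
\[
  O\bigl(N\,(\lambda b+k\log(k/\varepsilon))\bigr),
\]
plus time $O((k|S|)^3)$ if $I_{k-1}$ is unbounded.
\end{thm}

\begin{proof}
Tabulating $\nu(j,s)$ for $j=k,\ldots,1$ gives $\C_\phi$ in time and space $O(N)$.
Each test or push is applied in time $O(N)$.

For a finite duration $t=\Delta_m$ we use uniformization~\cite{Stewart}. A
self-loop of $s$ remains a self-loop of $(s,i)$ for $i<k$, so
$\mathbf{P}=\I+\Q_m/\lambda$ is stochastic, and
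\[
  e^{t\Q_m}=\sum_{r\ge0}e^{-\lambda t}\frac{(\lambda t)^r}{r!}\,\mathbf{P}^r .
\]
A Poisson variable $X$ of mean $\lambda t$ has $\mathbb{E}[2^X]=e^{\lambda t}$, so
the terms with $r>r_0$ have total weight at most $e^{\lambda t}2^{-r_0}$. Thus
$O(\lambda t+\log(k/\varepsilon))$ matrix--vector products, each of cost $O(N)$,
give error at most $\varepsilon/(2k)$. All factors, exact or truncated, are
substochastic, so the total error is at most the sum of these errors. Summing
over the at most $2k-2$ durations gives the first bound.

The system for $x$ has at most $k|S|$ unknowns, so Gaussian elimination solves it
in time $O((k|S|)^3)$. To stay in space $O(N)$ as well, apply conjugate gradients
to its normal equations. In exact arithmetic this method needs at most one
iteration per unknown~\cite{HS}, each of cost $O(N)$, and $k|S|N=O(k^2|S|^3)$.
\end{proof}

In~\cite{ZJNH}, the chain is measured by $|\R|$, and a transient analysis of length
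$t$ is charged $O(\lambda t)$ multiplications, with the precision term suppressed.
Under these conventions the bounds above are the ones stated there: time
$O(|\R|k\lambda b)$, plus $O((k|S|)^3)$ in the unbounded case, and space $O(|\R|k)$.

\section{Related Work}\label{sec:related}

The closest work is that of Zhang \emph{et al.}~\cite{ZJNH}, to whom the product,
stratification, the statements of Theorem~\ref{thm:main} and
Corollary~\ref{cor:rec}, and the complexity bounds are due. Their proof of measure
preservation compares cylinder sets, and notes without argument that a path
satisfies $\phi$ exactly when its image does. Here that step is supplied by
Lemma~\ref{lem:latest}(1), which is an instance of the familiar argument that a
greedy choice stays ahead.

Products of transient and indicator matrices appear already in Aziz
\emph{et al.}~\cite{ASSB}. Jansen~\cite{Jansen} corrected their product for
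disjoint intervals. He used a second copy of the states to record that a switch
has been forced, which is the two-phase case of our counter. Making goal states
absorbing is the method of Baier \emph{et al.}~\cite{BHHK}. An automaton product
for path properties with a single time bound is used for the logic
asCSL~\cite{asCSL}.

Interleaving transient analyses with discrete updates at fixed times is also a
known technique. It is used for single-clock timed automata by Donatelli
\emph{et al.}~\cite{DHS} and Chen \emph{et al.}~\cite{CHKM}, and for time-varying
goal sets by Bortolussi and Hillston~\cite{BH}. The appendix of~\cite{ZJNH} shows
such an automaton for $k=4$ and one ordering of the endpoints, and points to
$O(k^2)$ locations in general. Its boundary edges at the times $b_i$ play the role
of our pushes. Lemma~\ref{lem:latest} justifies a counter with $k$ values for every
ordering.

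Later work extends the setting. Gao \emph{et al.}~\cite{GXZZ} treat conditional
probabilities by a parameterized product, and Xu \emph{et al.}~\cite{XMGDY} treat
quantum CTMCs under the assumption of disjoint intervals.

\section{Conclusion}\label{sec:concl}

A multiple until formula can be checked on a path by postponing every switch for
as long as possible. Without deadlines this gives the measure-preservation
theorem. With deadlines it gives formula~\eqref{eq:formula}, which needs two
generators, at most $2k-2$ transient analyses, and no assumption on the chain or
the intervals. Polynomial-time approximation and decidability of full CSL are
direct consequences.

\end{document}
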